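# Cold emission limit, virtual cathode, and large time behaviour for the Vlasov–Poisson system in a plane diode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-dependent Vlasov–Poisson system in an initially empty plane diode at constant voltage, with electrons injected at speeds of order $\varepsilon$. We prove that the solution converges to a cold flow as $\varepsilon\to0$, with an error of order $\varepsilon$ *uniformly for all times*. This rate is optimal. The injected current is arbitrary: it may exceed the Child–Langmuir value, in which case a virtual cathode reflects a fixed fraction of the beam. The cold flow solves a scalar, order-preserving Volterra equation and relaxes to the classical steady state, so the limits $\varepsilon\to0$ and $t\to\infty$ commute. The main tool is a family of entropy inequalities written in the quantile variable of the charge distribution.

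## 1. Introduction

The subject of this paper is the Vlasov–Poisson system

$$
\partial_tf+v\,\partial_xf+E\,\partial_vf=0,\qquad \partial_xE=\rho=\int_{\mathbb R}f\,dv,\qquad \int_0^1E\,dx=V, \tag{1.1}
$$

for $t>0$, $x\in(0,1)$ and $v\in\mathbb R$. It describes electrons between a cathode at $x=0$ and an anode at $x=1$, under a constant voltage $V>0$. The data are

$$
f(t,0,v)=\varepsilon^{-2}g(v/\varepsilon)\ \ (v>0),\qquad f(t,1,v)=0\ \ (v<0),\qquad f(0,\cdot,\cdot)=0. \tag{1.2}
$$

Here $\varepsilon^2$ measures the thermal energy of the emitted electrons. Throughout, the measurable *emission profile* $g$ satisfies:

- **(g1)** $0\le g(v)\le C(1+v)^{-p}$ for some $p>3$;
- **(g2)** the injected current $J=\int_0^\infty vg\,dv$ is positive.

Maxwellian emission is included. We also write $P=\int_0^\infty v^2g\,dv$.

Child [8] and Langmuir [13] found that a steady beam emitted at rest saturates at the current

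$$
J_{CL}=\tfrac{4\sqrt2}{9}\,V^{3/2}.
$$

Deriving this law from (1.1)–(1.2) as $\varepsilon\to0$ is known as the *Child–Langmuir asymptotics*. For the stationary problem, whose solutions were constructed in [12], this was done by Degond and Raviart [9]. The stationary theory has been extended to other models, see e.g. [2].

The evolution problem is well posed for fixed $\varepsilon$ by a theorem of Bostan [5]. Its asymptotic analysis was taken up by Alabau, Hamdache and Peng [1], the closest earlier work. We have not been able to consult the full text of [1], and we claim no priority for qualitative convergence on bounded time intervals. To our knowledge, neither an error estimate nor a convergence result valid for all times was known for the evolution problem. Without the latter, the stationary theory does not tell us that a diode, once switched on, operates near the Child–Langmuir state. This is a real issue, since virtual cathodes can oscillate [3]. Lagrangian descriptions of unsteady beams, such as [7, 14], apply only while trajectories do not cross.

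The difficulty is greatest for $J>J_{CL}$. The excess current then returns to the cathode through a thin layer, where trajectories cross and the density is of order $1/\varepsilon$. The limit is singular too, with density of order $x^{-2/3}$ and velocity of order $x^{2/3}$. Stability estimates which require a bounded density are therefore unavailable.

We do not resolve the layer. We label each point $x$ by the net charge $z=N(t,x)$ which has passed it. The jump of the one-dimensional Coulomb kernel then becomes a linear function of the label, as in the quantile formulations of first order equations in [4, 10]:

$$
E=D(t)-z.
$$

A particle changes its label when it crosses other particles. The key observation is that crossings can only decrease $\iint\Psi(t,N,v)f\,dx\,dv$, provided $\partial_z\Psi$ is non-decreasing in $v$. Suitable choices of $\Psi$ show that $D$ solves the equation of the cold flow up to an error $O(\varepsilon)$. Comparing $v$ with a reference velocity is in the spirit of the modulated energy method [6]. The symmetrisation which gives the sign is of the kind used in one-dimensional decay estimates such as [11].

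The paper is organised as follows.

- Section 2 introduces the label and the cold flow, and states Theorems 2.1 and 2.2.
- Section 3 proves Theorem 2.1 and a stability estimate for the cold flow, Proposition 3.2.
- Section 4 contains the entropy inequality, Lemma 4.1, and the proof of Theorem 2.2.
- The Appendix contains two elementary lemmas.

## 2. Preliminaries and main results

Unless otherwise stated, $c$ and $C$ are positive constants depending only on $V$ and $g$. We write $a_\pm=\max(\pm a,0)$.

### 2.1. Mild solutions

**Definition 2.1.** A *mild solution* of (1.1)–(1.2) is a pair $(f,E)$ such that:

- (i) $E\in L^\infty(0,T;W^{1,\infty}(0,1))$ for every $T$, and the last two relations in (1.1) hold;
- (ii) $f$ is obtained by transporting the data (1.2) along the characteristics $\dot x=v$, $\dot v=E$, until they leave $(0,1)$.

A unique global mild solution exists when the data are dominated by a bounded non-increasing function of the speed with finite moments of order zero and one [5]. This covers (g1). Our estimates apply to any mild solution and do not use uniqueness.

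Since $E$ is bounded, $f\le C_{\varepsilon,T}(1+|v|)^{-p}$ on $[0,T]$. Hence $\rho$ and $j=\int vf\,dv$ are bounded there. Set $\langle\Theta\rangle=\iint\Theta f\,dx\,dv$. If $\Theta$ is locally Lipschitz and $|\Theta|+|\nabla\Theta|$ grows at most linearly in $v$, Green's formula reads

$$
\frac d{dt}\langle\Theta\rangle=\langle\partial_t\Theta+v\partial_x\Theta+E\partial_v\Theta\rangle+\int_{\mathbb R}(\Theta vf)|_{x=0}\,dv-\int_{\mathbb R}(\Theta vf)|_{x=1}\,dv. \tag{2.1}
$$

### 2.2. The charge label and the quantile function

Let $N_1(t)$ and $R(t)$ be the charges absorbed up to time $t$ by the anode and by the cathode, respectively. Both are non-decreasing. Set

$$
N(t,x)=N_1(t)+\int_x^1\rho(t,y)\,dy,\qquad N_0(t)=N(t,0)=Jt-R(t).
$$

Then $N$ is locally Lipschitz, with $\partial_tN=j$ and $\partial_xN=-\rho$. The map $N(t,\cdot)$ pushes $\rho\,dx$ forward to Lebesgue measure on $(N_1,N_0)$. By (1.1),

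$$
E=D-N,\qquad D(t)=V+\int_0^1N\,dx,\qquad I(t):=D'(t)=\langle v\rangle .
$$

The continuous function $I$ is the current in the external circuit.

Let $A(t)=E(t,0)=D-N_0$ be the cathode field. Since $E$ is non-decreasing in $x$ and has mean $V$,

$$
V-Jt\le A(t)\le V\le E(t,1),\qquad V\le D(t)\le V+Jt. \tag{2.2}
$$

The quantile function is $Y(z,t)=|\{x\in(0,1):N(t,x)>z\}|$, for $z\ge0$. We have $D=V+\int_0^\infty Y\,dz$, and $x=Y(N(t,x),t)$ for $\rho$-a.e. $x$. Let $u(z,t)$ be the mean velocity of the particles with label $z$. For a smooth function $\phi$,

$$
\frac d{dt}\int_0^\infty\phi\,Y\,dz=\int_0^1\phi(N)\,j\,dx=\int_{N_1}^{N_0}\phi\,u\,dz .
$$

Therefore, for every $t$ and a.e. $z$,

$$
Y(z,t)=\int_0^tu(z,s)\,\mathbf 1_{\{N_1(s)<z<N_0(s)\}}\,ds. \tag{2.3}
$$

### 2.3. The cold flow

In the limit we expect the label $z$ to start from rest once it has been injected and the field on it is positive. For a continuous function $H$ and $z\ge0$ we therefore define

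$$
U[H](z,t)=\int_0^t(H(s)-z)_+\mathbf 1_{\{z<Js\}}\,ds,\qquad X[H](z,t)=\int_0^tU[H](z,s)\,ds,
$$

$$
\mathcal T[H](t)=V+\int_0^\infty\min\big(X[H](z,t),1\big)\,dz .
$$

Both $U[H]$ and $X[H]$ are locally Lipschitz and non-increasing in $z$. Moreover, $X[H]$ is strictly decreasing in $z$ where it is positive.

**Definition 2.2 (Cold flow).** Let $D^0$ be a continuous solution of $D^0=\mathcal T[D^0]$, and set $X^0=X[D^0]$ and $U^0=U[D^0]$. The *cold flow* $f^0(t)$ is the image of $dz$ under $(X^0,U^0)(\cdot,t)$, restricted to $0<x<1$. Its field and current are

$$
E^0(t,x)=D^0(t)-|\{z\ge0:X^0(z,t)>x\}|,\qquad I^0=(D^0)'.
$$

Inside the diode $\partial_t^2X^0=E^0(t,X^0)$, so $f^0$ is a monokinetic solution of (1.1). Its emitted charge is $\min(Jt,D^0)$ and its cathode field is $(D^0-Jt)_+$.

We next describe the steady states. For $a\ge0$, let $r_a>0$ solve $ar_a^2/2+Jr_a^3/6=1$, and set

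$$
\Gamma(a)=a+J\int_0^{r_a}\Big(1-\frac{ar^2}2-\frac{Jr^3}6\Big)dr .
$$

This is the voltage of a steady beam with current $J$ and cathode field $a$. One computes

$$
\Gamma(0)=\tfrac34\,6^{1/3}J^{2/3}=(J/J_{CL})^{2/3}V,\qquad \Gamma'(a)=1-\frac{Jr_a^3}6=\frac{ar_a^2}2. \tag{2.4}
$$

Let $J_\infty=\min(J,J_{CL})$. Define $a_*\ge0$ by $\Gamma(a_*)=V$ if $J\le J_{CL}$, and set $a_*=0$ otherwise. The steady state $f^\infty$ is the image of $J_\infty\,dr$, $r>0$, under

$$
r\mapsto\big(a_*r^2/2+J_\infty r^3/6,\ a_*r+J_\infty r^2/2\big),
$$

restricted to $x<1$. For $J\ge J_{CL}$ it is the Child–Langmuir flow.

### 2.4. Statement of the results

Charge enters and leaves through the electrodes, so we use the distance

$$
d(\mu,\nu)=\sup\Big\{\int\varphi\,d(\mu-\nu):\ \mathrm{Lip}(\varphi)\le1,\ \varphi(0,\cdot)=\varphi(1,\cdot)=0\Big\}.
$$

**Theorem 2.1 (Relaxation of the cold flow).** The equation $D^0=\mathcal T[D^0]$ has exactly one continuous solution on $[0,\infty)$. It is of class $C^1$, and

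$$
|D^0(t)-J_\infty t|\le C,\qquad d(f^0(t),f^\infty)\le\gamma(t),
$$

where $\gamma(t)=Ce^{-ct}$ if $J\ne J_{CL}$, and $\gamma(t)=C/(1+t)$ if $J=J_{CL}$.

**Theorem 2.2 (Uniform in time Child–Langmuir asymptotics).** Assume (g1)–(g2). There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and **all** $t\ge0$, the mild solution $(f^\varepsilon,E^\varepsilon)$ satisfies $|E^\varepsilon|\le C$ and

$$
d(f^\varepsilon(t),f^0(t))+\|E^\varepsilon(t)-E^0(t)\|_{L^1(0,1)}\le C\varepsilon, \tag{2.5}
$$

$$
|I^\varepsilon(t)-I^0(t)|\le C\sqrt\varepsilon,\qquad \Big|\int_t^{t+1}(I^\varepsilon-I^0)\,ds\Big|\le C\varepsilon. \tag{2.6}
$$

The rate in (2.5) is optimal: for every sufficiently small $t>0$,

$$
\liminf_{\varepsilon\to0}\varepsilon^{-1}\|E^\varepsilon(t)-E^0(t)\|_{L^1}\ge Pt^2/4. \tag{2.7}
$$

**Remark 2.1.** Since $N_1=D-E(\cdot,1)$ and $R=Jt-D+A$, the two theorems give

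$$
d(f^\varepsilon(t),f^\infty)\le C\varepsilon+\gamma(t),\qquad |N_1^\varepsilon(t)-J_\infty t|+|R^\varepsilon(t)-(J-J_\infty)t|\le C(1+\varepsilon t).
$$

Thus $f^\varepsilon(t)\to f^\infty$ as $\varepsilon\to0$ and $t\to\infty$ in any manner, and the excess current is reflected.

**Remark 2.2.** We do not claim that $f^\varepsilon(t)$ becomes stationary for fixed $\varepsilon$. The theorems show that any persistent oscillation has size $O(\varepsilon)$ in the distance $d$. Variable voltages and non-empty initial states are not treated.

## 3. Large time behaviour and stability of the cold flow

We begin with a comparison principle.

**Lemma 3.1.** The operator $\mathcal T$ has a unique continuous fixed point on $[0,\infty)$. If $\eta\ge0$ and $H_1-\mathcal T[H_1]\le H_2-\mathcal T[H_2]+\eta$ on $[0,T]$, then $H_1\le H_2+\eta e^{JT^3}$ there.

*Proof.* Only labels $z<Jt$ contribute to $\mathcal T$, so

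$$
\mathcal T[H_1](t)-\mathcal T[H_2](t)\le Jt^2\int_0^t(H_1-H_2)_+\,ds.
$$

Picard iteration and Gronwall's lemma give the two claims. ∎

For $0\le s\le t$ define

$$
k_H(t,s)=(t-s)\,\big|\{z\ge0:\ z<\min(Js,H(s)),\ X[H](z,t)<1\}\big|.
$$

The set $\{X[H](\cdot,t)=1\}$ has at most one point. Differentiating along $H_\lambda=(1-\lambda)H_0+\lambda H_1$ therefore gives

$$
\mathcal T[H_1](t)-\mathcal T[H_0](t)=\int_0^t\Big(\int_0^1k_{H_\lambda}(t,s)\,d\lambda\Big)(H_1-H_0)(s)\,ds. \tag{3.1}
$$

Now let $H$ be positive and non-decreasing. Write $X=X[H]$ and $Q(t)=\min(Jt,H(t))$, and let $\sigma(z)=\inf\{s:Q(s)>z\}$ be the starting time of the label $z$. Then $X(z,t)>0$ exactly when $z<Q(t)$. For a.e. such $z$ we have $H(\sigma)-z=(H(\sigma)-J\sigma)_+$ and

$$
-\partial_zX=\frac{(t-\sigma)^2}2+\frac{t-\sigma}J\,(H(\sigma)-J\sigma)_+. \tag{3.2}
$$

The first term on the right integrates over $\{0<X<1\}$ to $\int_0^tk_H\,ds$. With $\ell(t)=\min(X(0,t),1)$, we obtain

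$$
\ell(t)=\int_0^tk_H(t,s)\,ds+\frac1J\int_{\{0<X<1\}}(t-\sigma)(H(\sigma)-J\sigma)_+\,dz. \tag{3.3}
$$

Set $t_0=V/(2J)$ and $\alpha(t)=D^0(t)-Jt$.

**Proposition 3.1.** We have $D^0\in C^1$ and $0<I^0<J$ for $t>0$. There is $c_0>0$ such that $I^0\ge2c_0$ on $[t_0,\infty)$ and the following hold.

- (i) If $J\le J_{CL}$, then $0<\alpha(t)-a_*\le\gamma(t)$.
- (ii) If $J>J_{CL}$, then $I^0\le J-2c_0$. For all large $t$, $k_{D^0}(t,\cdot)$ has mass one and $I^0(t)=\int_0^tk_{D^0}(t,s)I^0(s)\,ds$.

*Proof.* Differentiating the fixed point equation gives

$$
I^0(t)=\int_{\{X^0<1\}}U^0\,dz,
$$

which is continuous, and positive for $t>0$. For $z<Q(t)$, integration by parts yields

$$
U^0(z,t)=(t-\sigma)\,\alpha(\sigma)_++\int_\sigma^t(t-s)I^0(s)\,ds .
$$

Integrating in $z$ and using (3.3), we find

$$
J-I^0(t)=J(1-\ell(t))+\int_0^tk_{D^0}(t,s)\,(J-I^0(s))\,ds. \tag{3.4}
$$

We have $I^0(0)=0$. At a first time where $I^0=J$, the right side of (3.4) would be positive. Hence $I^0<J$, and $\alpha$ is strictly decreasing.

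Suppose that $\alpha>0$ for all times. Let $t\ge r_0$ and $a=\alpha(t-r_0)$. For $r\le r_0$, the label $z=J(t-r)$ satisfies $X^0\le ar^2/2+Jr^3/6$. Consequently

$$
\alpha(t)=V-\int_0^{Jt}(1-X^0)_+\,dz\le a-(\Gamma(a)-V). \tag{3.5}
$$

*Case $J\le J_{CL}$.* The function $H=a_*+Jt$ satisfies $\mathcal T[H]\ge V+Jt-(\Gamma(a_*)-a_*)=H$. Lemma 3.1 gives $\alpha\ge a_*$, and strict monotonicity gives $\alpha>a_*$. So (3.5) applies.

By (2.4), for $a\in[a_*,V]$ we have $\Gamma(a)-V\ge c(a-a_*)$ if $a_*>0$, and $\Gamma(a)-V\ge ca^2$ if $a_*=0$. Iterating (3.5) proves (i).

For $r<\min(t,r_V)$, the label $J(t-r)$ has $X^0<1$ and $U^0\ge Jr^2/2$. Hence $I^0(t)\ge J^2\min(t,r_V)^3/6$, which is the required lower bound.

*Case $J>J_{CL}$.* Now $\Gamma\ge\Gamma(0)>V$, so (3.5) is incompatible with $\alpha>0$ for all times. Thus $\alpha(t_*)=0$ for some $t_*$. The label $Jt_*$ has positive, non-decreasing velocity after $t_*$, and so it reaches $x=1$ at some time $t_1$.

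For $t\ge t_1$, the kernel $k_{D^0}(t,\cdot)$ is supported in $[t_*,t]$. It has mass one by (3.3), and (3.4) becomes the identity in (ii). The kernel is locally bounded, so Gronwall's lemma keeps $I^0$ between its minimum and its maximum on $[t_*,t_1]$. Both lie in $(0,J)$. ∎

We fix $c_0$ and set

$$
K=V+(48J^2)^{1/3},\qquad L=t_0+(K+3)/c_0 .
$$

A function $H\in C^1([0,T])$ is called *admissible* if

$$
H(0)=V,\qquad H(t)\le V+Jt,\qquad 0\le H'\le2J,\qquad H'\ge c_0\ \text{ for }t\ge t_0.
$$

This class is convex and contains $D^0$. Its elements satisfy

$$
H(t)-H(t-L)\ge K+3\qquad\text{for }t\ge L. \tag{3.6}
$$

**Lemma 3.2.** Let $H$ be admissible, $X=X[H]$ and $U=U[H]$. The following hold with constants independent of $T$.

- (i) $X(z,t)\ge2$ if $0\le z\le H(t)-K$.
- (ii) $U(z,t)\le C(H(t)-z)_+^2$.
- (iii) $|\{z:|X(z,t)-1|\le\delta\}|\le C\delta$ for $\delta\le1/2$.
- (iv) $k_H\le C$, $\int k_H\,ds\le1$, and $k_H(t,s)=0$ for $s\le t-L$.
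- (v) If $t\ge L$, then $k_H(t,s)\ge c(t-s)$ for $t-s\le c$, and

$$
1-\int_0^tk_H(t,s)\,ds\le C\max_{s\in[t-L,t]}(H(s)-Js)_+ .
$$

*Proof.* (i) Let $h=H(t)-z-V$, so that $h\le Jt-z$. For $0<r<h/(2J)$ we have $z<J(t-r)$ and $H(t-r)-z\ge h-2Jr$. Hence

$$
X\ge\int_0^{h/(2J)}r(h-2Jr)\,dr=\frac{h^3}{24J^2}\ge2 .
$$

(ii) Let $h=H(t)-z>0$. The integrand defining $U$ is at most $h$. Within $[t_0,t]$ it is non-zero for a time at most $h/c_0$. Within $[0,t_0]$ it vanishes unless $z<V/2$, in which case $t_0\le h/J$.

(iii) On this set, (i) and (3.2) give $1/2\le X\le K(t-\sigma)^2/2\le K|\partial_zX|$.

(iv) By (i), the labels counted by $k_H(t,s)$ lie in $(H(t)-K,H(s))$. The claims follow from (3.6) and (3.3).

(v) By (i) and (3.6), we have $\ell(t)=1$, and $\sigma\ge t-L$ on $\{0<X<1\}$. The last inequality then follows from (3.3). By (3.2), $|\partial_zX|\le C$ on the interval $\{0<X<1\}$, which thus has length at least $1/C$. Its right endpoint is $Q(t)$, and $Q(t)-Q(s)\le2J(t-s)$. This gives the lower bound on $k_H$. ∎

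*Proof of Theorem 2.1.* Only the large time estimates remain. We extend the test functions defining $d$ by zero outside $0\le x\le1$.

Let $J\le J_{CL}$. For $r\le r_0$, the position and velocity of the label $J(t-r)$ differ from the steady ones by at most $C(\alpha(t-r_0)-a_*)$. Older labels have left the diode in both flows. Proposition 3.1(i) concludes.

Let $J>J_{CL}$. By Proposition 3.1(ii) and Lemma 3.2, we may apply Lemma A.2 to $I^0$ with $\eta=0$. Thus $I^0$ converges exponentially to some $I_\infty>0$.

For large $t$ and $0\le I_\infty r\le K$, the label $D^0(t)-I_\infty r$ has position

$$
\int_0^Ls\,\big(I_\infty r-D^0(t)+D^0(t-s)\big)_+ds=I_\infty r^3/6+O(e^{-ct}),
$$

and likewise velocity $I_\infty r^2/2+O(e^{-ct})$. Older labels have left the diode. Letting $t\to\infty$ in $V=\int_0^{D^0}(1-X^0)_+\,dz$ gives $V=\frac34 6^{1/3}I_\infty^{2/3}$. Hence $I_\infty=J_{CL}$, and both estimates follow. ∎

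A small residual in the fixed point equation can make the labels drift linearly in time. The next result shows that this drift does not affect the flow.

**Proposition 3.2.** Let $H$ be admissible and $|H-\mathcal T[H]|\le\eta$ on $[0,T]$, with $\eta$ small. Assume that $H\ge D^0$ if $J\le J_{CL}$, and that $H'\le J-c_0$ if $J>J_{CL}$. Then $w=H-D^0$ satisfies

$$
\operatorname*{osc}_{[(t-L)_+,\,t]}w\le C\eta\qquad\text{for all }t\le T. \tag{3.7}
$$

Moreover, let $\Lambda_t=[(H(t)-K-2)_+,\,H(t)+1]$. There is $\theta=\theta(t)$ such that $\Lambda_t-\theta\subset[0,\infty)$ contains $\{0<X^0(\cdot,t)<1\}$ and, for $z\in\Lambda_t$,

$$
|X[H](z,t)-X^0(z-\theta,t)|+|U[H](z,t)-U^0(z-\theta,t)|\le C\eta. \tag{3.8}
$$

Neither $C$ nor the smallness required of $\eta$ depends on $T$.

*Proof.* By Lemma 3.1, $|w|\le C\eta$ on any fixed bounded time interval. This settles the case $t\le L$, with $\theta=0$. For $t\ge L$ set

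$$
\omega(t)=\max_{s\in[t-L,t]}\big(\max(H(s),D^0(s))-Js\big)_+\le V .
$$

By (3.1),

$$
\Big|w(t)-\int_0^t\kappa(t,s)w(s)\,ds\Big|\le\eta, \tag{3.9}
$$

where $\kappa$ is an average of kernels covered by Lemma 3.2. We claim that

$$
\omega(t)\,|w(t)|\le C\eta. \tag{3.10}
$$

If $J>J_{CL}$, then $\omega(t)=0$ for $t\ge L+V/c_0$, and (3.10) follows.

If $J\le J_{CL}$, define $\beta\ge0$ by $\Gamma(a_*+\beta)=V+\eta$. For $\lambda\ge0$ we have $D^0+\lambda\ge a_*+\lambda+Jt$. The labels with $0<X[D^0+\lambda]<1$ are therefore of the form $J(t-r)$ with $r<r_{a_*+\lambda}$. Hence

$$
\int_0^tk_{D^0+\lambda}\,ds\le Jr_{a_*+\lambda}^3/6=1-\Gamma'(a_*+\lambda).
$$

By (3.1), $D^0+\beta-\mathcal T[D^0+\beta]\ge\eta$. Lemma 3.1 gives $0\le w\le\beta$. For $J<J_{CL}$ we have $\beta\le C\eta$, which proves (3.10).

For $J=J_{CL}$ we have $\beta\le C\sqrt\eta$, and so $\omega\le C/(1+t)+C\sqrt\eta$. Let $M_n=\max_{[0,n]}w$. Since $\kappa\le C$ and $\int\kappa\,ds\le1$, (3.9) gives

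$$
(w(t)-M_n)_+\le\eta+C\int_n^t(w-M_n)_+\,ds\qquad\text{for }t\ge n.
$$

Thus $M_{n+1}\le M_n+C\eta$, and $w\le C\min(\eta(1+t),\sqrt\eta)$. This proves (3.10) in the remaining case.

By Lemma 3.2(v), the mass $M(t)$ of $\kappa(t,\cdot)$ satisfies $M\ge c$ and $0\le1-M\le C\omega$. In view of (3.10), inequality (3.9) remains true with $\kappa/M$ in place of $\kappa$ and $C\eta$ in place of $\eta$. Lemma A.2 now gives (3.7).

Finally, take $\theta=w(t)$. The assertions on $\Lambda_t-\theta$ follow from (3.6) and Lemma 3.2(i). The two accelerations to be compared are

$$
(H(s)-z)_+\mathbf 1_{\{z<Js\}}\qquad\text{and}\qquad(D^0(s)+\theta-z)_+\mathbf 1_{\{z-\theta<Js\}} .
$$

Both vanish for $s\le t-L$. On $[t-L,t]$ their first factors differ by at most $C\eta$, by (3.7). The indicators differ for a time at most $|\theta|/J$, and when they do, one of the first factors is at most $\omega$. The $L^1$ distance in time is therefore at most $C\eta+\omega|\theta|/J\le C\eta$, which gives (3.8). ∎

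## 4. The cold emission limit

In this section we drop the superscript $\varepsilon$ and write $U=U[D]$ and $X=X[D]$. Inside brackets $\langle\cdot\rangle$, functions of $z$ are evaluated at $z=N(t,x)$. In the definition of a function $\Psi(t,z,v)$, the symbol $E$ stands for $D(t)-z$.

**Lemma 4.1 (Entropy inequality).** Let $\Psi(t,z,v)\ge0$ be locally Lipschitz, with $|\Psi|+|\nabla\Psi|$ growing at most linearly in $v$. Assume that $\partial_z\Psi$ is non-decreasing in $v$. Then, for every Lipschitz function $m(x)\ge0$,

$$
\frac d{dt}\langle m\Psi\rangle+m(0)\,\mathcal O[\Psi]\le\big\langle m(\partial_t\Psi+E\partial_v\Psi)+m'v\Psi\big\rangle+m(0)\int_0^\infty\Psi(t,N_0,\varepsilon v)\,vg(v)\,dv,
$$

where $\mathcal O[\Psi]=\int_{v<0}\Psi(t,N_0,v)\,|v|f(t,0,v)\,dv\ge0$.

*Proof.* Apply (2.1) to $\Theta=m(x)\Psi(t,N,v)$, and discard the anode term, which is non-positive. The chain rule holds $f$-a.e., because the image of $f\,dt\,dx\,dv$ under $(t,N,v)$ is absolutely continuous.

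Since $(\partial_t+v\partial_x)N=j-\rho v$, the only additional term is the integral in $x$ of $m$ times

$$
\int\partial_z\Psi\,(j-\rho v)f\,dv=-\frac12\iint\big(\partial_z\Psi(v)-\partial_z\Psi(v')\big)(v-v')f(v)f(v')\,dv\,dv'\le0 .\qquad∎
$$

We call the last term in the inequality the *inflow*, and we take $m=1$ unless otherwise stated. The hypothesis on $\partial_z\Psi$ holds for $\Psi=\phi(t,z)\psi(v)$ if $\phi$ and $\psi$ are both non-decreasing, or both non-increasing. Since $\partial_zU\le0$, it also holds for:

- $\phi\,(v-U)_+$, with $\phi\ge0$ non-decreasing in $z$;
- $\phi\,(U-v)_+$, with $\phi\ge0$ non-increasing in $z$.

Every choice below has one of these forms, with $U$ replaced in one step by another non-increasing function of $z$.

We continue the quantile function beyond the anode by setting

$$
Z(z,t)=Y(z,t)+\int_0^tU\,\mathbf 1_{\{z<N_1(s)\}}\,ds.
$$

As $N_1$ is non-decreasing, $Z\ge1$ for $z<N_1(t)$, while $Z=Y<1$ for $z>N_1(t)$. Together with (2.3), this gives

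$$
D=V+\int_0^\infty\min(Z,1)\,dz,\qquad Z-X=\int_0^t\big[(u-U)\mathbf 1_{\{N_1<z<N_0\}}-U\mathbf 1_{\{z>N_0\}}\big]\,ds. \tag{4.1}
$$

Let $t_\varepsilon\in(0,\infty]$ be the first zero of the cathode field $A$.

**Lemma 4.2.** On $[0,t_\varepsilon)$ we have $N_0=Jt$ and $D\ge D^0$. If $J\le J_{CL}$, then $t_\varepsilon=\infty$.

*Proof.* Before $t_\varepsilon$ the field is positive, so no particle returns and $N_0=Jt$. Take $\Psi=(U-v)_+$. Since $\partial_tU=E$ holds $f$-a.e., the bulk term vanishes. Since $U(z,t)=0$ for $z\ge Jt$, so does the inflow. Thus $v\ge U$ holds $f$-a.e.

By (4.1), $Z\ge X$ and $D\ge\mathcal T[D]$. Lemma 3.1 gives $D\ge D^0$. If $J\le J_{CL}$ and $t_\varepsilon$ were finite, we would have $A(t_\varepsilon)\ge\alpha(t_\varepsilon)>0$, a contradiction. ∎

The rest of the proof is a continuity argument. Suppose that, on some interval $[0,T]$,

$$
|I-I^0|\le c_0,\qquad -1\le E\le K+1. \tag{B}
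$$

By (2.2), $E\ge V/2$ for $t\le t_0$, so $I\ge0$ there. By Proposition 3.1, $D$ is then admissible, and $I\le J-c_0$ if $J>J_{CL}$. Note also that $I(t)\ge c_0$ whenever $A(t)<V/2$.

For $q\ge0$ we write $\|q\|_*=\sup_t\int_{[t,t+1]\cap[0,T]}q\,ds$. We also set $b(t)=U(N_0(t),t)$.

**Proposition 4.1.** Assume (B), and let $\varepsilon$ be small. Then, on $[0,T]$,

$$
\langle|v-U|\mathbf 1_{\{E\ge0\}}\rangle+\int_0^1E_-\,dx+\|\langle|v-U|\rangle\|_*+\|b\|_*\le C\varepsilon, \tag{4.2}
$$

$$
\langle|v-U|\rangle\le C\sqrt\varepsilon,\qquad A\ge-C\varepsilon^{1/8}. \tag{4.3}
$$

Neither $C$ nor the smallness required of $\varepsilon$ depends on $T$.

*Proof.* We use repeatedly that $\partial_tU=E_+$ holds $f$-a.e., and that $U\le CE_+^2$ by Lemma 3.2(ii). We also use that $\rho\,dx=dE$. Differential inequalities are integrated by means of Lemma A.1.

**Step 1 – Fast particles.** Take $\Psi=e^{-E}(v-U)_+$. Then $\partial_t\Psi+E\partial_v\Psi\le-I\Psi$, and the inflow is at most $3P\varepsilon$. Since $I\ge0$, and $I\ge c_0$ after $t_0$, we get $\langle\Psi\rangle\le C\varepsilon$. By (B),

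$$
\langle(v-U)_+\rangle\le C\varepsilon. \tag{4.4}
$$

**Step 2 – Width of the cathode layer.** For $0\le\delta\le V/2$, let

$$
B_\delta=\int_0^1(\delta-E)_+\,dx,\qquad \xi_\delta=|\{x:E<\delta\}|.
$$

Since $\partial_tE=I-j$, (4.4) gives

$$
B_\delta'+I\xi_\delta+\langle v_-\mathbf 1_{\{E<\delta\}}\rangle=\langle v_+\mathbf 1_{\{E<\delta\}}\rangle\le C(\varepsilon+\delta^3).
$$

Here $I\xi_\delta\ge c_0\xi_\delta\ge cB_\delta$. Therefore

$$
\sup B_\delta+\|\xi_\delta\|_*+\|\langle v_-\mathbf 1_{\{E<\delta\}}\rangle\|_*\le C(\varepsilon+\delta^3). \tag{4.5}
$$

If $E(t,x)=\delta\in[\varepsilon^{1/3},V/4]$, the monotonicity of $E$ gives $x\delta\le B_{2\delta}\le C\delta^3$. The case $E\ge V/4$ being trivial, we conclude that

$$
x+\varepsilon\le CE^2\qquad\text{wherever }E\ge\varepsilon^{1/3}. \tag{4.6}
$$

**Step 3 – Charge in the layer.** Take $\Psi=E_-(v+\sqrt\varepsilon)_+$. Both $\langle\Psi\rangle$ and the inflow are at most $C\sqrt\varepsilon$. Moreover,

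$$
\partial_t\Psi+E\partial_v\Psi\le-E_-^2\mathbf 1_{\{v>-\sqrt\varepsilon\}}\le-E_-^2+\varepsilon^{-1/2}v_-\mathbf 1_{\{E<0\}} .
$$

Since $\langle E_-^2\rangle=A_-^3/3$, (4.5) with $\delta=0$ yields $\|A_-^3\|_*\le C\sqrt\varepsilon$.

Now $A'=I-J+R'\ge-J$. If $A(t)=-\delta<0$, then $A\le-\delta/2$ on $[t-\delta/(2J),t]$. Hence $\delta^4\le C\sqrt\varepsilon$, which is the second bound in (4.3).

**Step 4 – The edge of the layer.** From now on, let

$$
\delta=\sqrt\varepsilon,\qquad W=\{-\delta<E<0\},\qquad \psi=\min(E_-,\delta).
$$

For $\Psi=\psi v_+$ we have $\partial_t\Psi+E\partial_v\Psi\le-c_0v_+\mathbf 1_W$. Both $\langle\Psi\rangle$ and the inflow are at most $C\varepsilon\delta$. Thus $\|\langle v_+\mathbf 1_W\rangle\|_*\le C\varepsilon\delta$.

The function $y=\int_0^1\psi\,dx$ satisfies

$$
y'+\langle v_-\mathbf 1_W\rangle\le\langle v_+\mathbf 1_W\rangle,\qquad \|y\|_*\le\delta\|\xi_0\|_*\le C\varepsilon\delta .
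$$

Hence $\|\langle v_-\mathbf 1_W\rangle\|_*\le C\varepsilon\delta$. Since $\langle\mathbf 1_W\rangle\le\delta$, we obtain

$$
\|S\|_*\le C\varepsilon,\qquad\text{where}\quad S=\frac{2J}\delta\langle v_-\mathbf 1_W\rangle+\delta\langle\mathbf 1_W\rangle. \tag{4.7}
$$

Below we use the cut-off $\chi=1-\psi/\delta$. It is non-increasing in $z$, equals $1$ on $\{E\ge0\}$, and vanishes on $\{E\le-\delta\}$. It satisfies $\partial_t\chi\le(2J/\delta)\mathbf 1_W$.

**Step 5 – Particles moving backwards.** Take $\Psi=\chi v_-$ and $m=1+\sqrt{x+\varepsilon}$. There is no inflow, and $y=\langle m\Psi\rangle$ satisfies

$$
y'+G\le3S,\qquad G=\langle m'\chi v_-^2\rangle+\langle E_+\mathbf 1_{\{v<0\}}\rangle .
$$

Where $E\ge\varepsilon^{1/3}$, we have $m'\ge c/E$ by (4.6), and also $v_-\le v_-^2/E+E\mathbf 1_{\{v<0\}}$. Therefore

$$
y\le CG+3\langle v_-\mathbf 1_{\{E<\varepsilon^{1/3}\}}\rangle .
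$$

It follows that $y'+cy+G/2\le3S+C\langle v_-\mathbf 1_{\{E<\varepsilon^{1/3}\}}\rangle$. By (4.5) and (4.7),

$$
\sup\,\langle\chi v_-\rangle+\|\langle E_+\mathbf 1_{\{v<0\}}\rangle\|_*\le C\varepsilon. \tag{4.8}
$$

**Step 6 – The emission condition.** We prove that $\|b\|_*\le C\varepsilon$. By Lemma 4.2, $b=0$ before $t_\varepsilon$. So we may assume that $J>J_{CL}$ and $t_\varepsilon<T$.

Take $\Psi=E_+^2\min(1,nv_-)$. There is no inflow. Both $\Psi$ and $\partial_t\Psi+E\partial_v\Psi$ are at most $CE_+\mathbf 1_{\{v<0\}}$, uniformly in $n$. By (4.8), $\|\mathcal O[\Psi]\|_*\le C\varepsilon$. Letting $n\to\infty$ gives $\|A_+^2R'\|_*\le C\varepsilon$.

Since $A'\le-c_0+R'$, we have

$$
\tfrac13(A_+^3)'+c_0A_+^2\le A_+^2R' .
$$

Using $A(t_\varepsilon)=0$ and $A\le V$, we get $\|A_+^2\mathbf 1_{\{t>t_\varepsilon\}}\|_*\le C\varepsilon$. The claim follows from $b\le CA_+^2$.

**Step 7 – Slow particles.** Fix $t\le T$. If $t\le L$, set $s_0=z_0=0$. Otherwise set $s_0=t-L$ and $z_0=D(s_0)$. Define

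$$
\widetilde U(z,s)=U(\max(z,z_0),s).
$$

This function is non-increasing in $z$ and vanishes at $s=s_0$. It also satisfies $\widetilde U\le U$ and $\partial_s\widetilde U\le E_+$.

Take $\Psi=\chi(\widetilde U-v)_+$ on $[s_0,t]$. Since $\widetilde U=0$ on $W$, the bulk term is at most $S$. The inflow is at most $Jb$. Hence

$$
\langle\Psi\rangle(t)\le\langle\chi v_-\rangle(s_0)+\int_{s_0}^t(S+Jb)\,ds\le C\varepsilon .
$$

By (B) and (3.6), every label present at time $t$ is at least $z_0$. Thus $\langle(U-v)_+\mathbf 1_{\{E\ge0\}}\rangle\le C\varepsilon$. Together with (4.4), (4.5) and Step 6, this proves (4.2).

Finally, $\Psi=v_-$ gives $\frac d{dt}\langle v_-\rangle\le\langle E_-\rangle\le1/2$, while $\|\langle v_-\rangle\|_*\le C\varepsilon$ by (4.2). Averaging over the preceding time interval of length $\sqrt\varepsilon$ gives $\langle v_-\rangle\le C\sqrt\varepsilon$. Combined with (4.2) and (4.4), this completes (4.3). ∎

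*Proof of Theorem 2.2.* We assume (B) on $[0,T]$ and fix $t\le T$. Let $\Lambda_t$ be the interval of Proposition 3.2 for $H=D$. It contains $[N_1(t),N_0(t)]$.

**Step 1 – Consistency.** Let $z\in\Lambda_t$ and $s\le t-L$. By (3.6) and (B), $z\ge D(s)+1\ge N_0(s)$, so the integrand in (4.1) vanishes. At every time we also have $\int_{z>N_0}U\,dz\le A_+b\le Vb$. Hence (4.2) gives

$$
\int_{\Lambda_t}|Z-X|(z,t)\,dz\le\int_{(t-L)_+}^t\big(\langle|v-U|\rangle+Vb\big)\,ds\le C\varepsilon. \tag{4.9}
$$

To the left of $\Lambda_t$, both $Z$ and $X$ are at least $1$. To its right, both vanish. By (4.1), we conclude that $|D-\mathcal T[D]|\le C\varepsilon$.

Thanks to Lemma 4.2, Proposition 3.2 applies with $\eta=C\varepsilon$. Write $\widehat X(z)=X^0(z-\theta,t)$ and $\widehat U(z)=U^0(z-\theta,t)$. Then

$$
\int_{\Lambda_t}\big(|Z-\widehat X|+|U-\widehat U|\big)\,dz\le C\varepsilon. \tag{4.10}
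$$

**Step 2 – Closing the continuity argument.** Labels in $(N_1,D-K)$ have $Z<1$ and $X\ge2$. By (4.9), $E(t,1)\le K+C\varepsilon$. By (4.3), $E\ge-C\varepsilon^{1/8}$.

For $z\in\Lambda_t$ we have $0\le\partial_sU\le K+2$ up to time $t$, so $U^2\le CX$. As $Z=0$ for $z>N_0$, (4.9) and the Cauchy–Schwarz inequality give $\int_{z>N_0}U\,dz\le C\sqrt\varepsilon$. Using (4.3), we obtain

$$
I=\int_{\Lambda_t}U\mathbf 1_{\{Z<1\}}\,dz+O(\sqrt\varepsilon),\qquad I^0=\int_{\Lambda_t}\widehat U\mathbf 1_{\{\widehat X<1\}}\,dz .
$$

The two indicators can differ only where $|\widehat X-1|\le\sqrt\varepsilon$ or $|Z-\widehat X|>\sqrt\varepsilon$. This set has measure at most $C\sqrt\varepsilon$, by Lemma 3.2(iii) and (4.10). Hence $|I-I^0|\le C\sqrt\varepsilon$.

For $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ independent of $T$, all inequalities in (B) are therefore strict on $[0,T]$. They are strict at $t=0$, and $I$ and $E$ are continuous. So (B) holds for all times. This proves $|E|\le C$ and the first bound in (2.6). The second follows from (3.7).

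**Step 3 – Convergence.** Let $\varphi$ be a test function for $d$, extended by zero. Since $|\varphi(x,v)|\le x$ and $\langle x\mathbf 1_{\{E<0\}}\rangle=\int_0^1E_-\,dx$, (4.2) gives

$$
|\langle\varphi(x,v)\rangle-\langle\varphi(x,U)\rangle|\le\langle|v-U|\mathbf 1_{\{E\ge0\}}\rangle+2\int_0^1E_-\,dx\le C\varepsilon .
$$

Moreover,

$$
\langle\varphi(x,U)\rangle=\int_{\Lambda_t}\varphi(Z,U)\,dz,\qquad \int\varphi\,df^0(t)=\int_{\Lambda_t}\varphi(\widehat X,\widehat U)\,dz .
$$

By (4.10), $d(f(t),f^0(t))\le C\varepsilon$.

The function $E-E^0$ has zero mean in $x$. Choose $\varphi(x)$ so that $2\varphi'$ equals $\operatorname{sign}(E^0-E)$ minus its mean. Integration by parts gives $\|E-E^0\|_{L^1}\le2d(f,f^0)$. This proves (2.5).

**Step 4 – Optimality.** Fix $t\le t_0$ so small that $X^0(0,t)<1/2$ and $t+(K+1)t^2<1/2$. A particle which reaches $x=1/2$ by time $t$ was injected with speed at least $1$. Such particles carry a total charge and momentum of at most

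$$
C\varepsilon\int_{1/\varepsilon}^\infty v^2g\,dv=o(\varepsilon).
$$

Formula (2.1) with $\Theta=v$ then gives, uniformly for $s\le t$,

$$
I(s)=\varepsilon Ps+\int_0^s\!\int_0^{Jr}(D(r)-z)\,dz\,dr+o(\varepsilon).
$$

The current $I^0(s)$ equals the same double integral with $D^0$ in place of $D$. Since $D\ge D^0$ by Lemma 4.2, we get $D(t)-D^0(t)\ge\varepsilon Pt^2/2-o(\varepsilon)$. On $[1/2,1]$ we have $E-E^0=D-D^0-o(\varepsilon)$, and (2.7) follows. ∎

## Appendix A. Two auxiliary lemmas

Here the constants in the conclusions depend only on those in the hypotheses, and not on $T$.

**Lemma A.1.** Let $y,q,S\ge0$ on $[0,T]$, with $y$ absolutely continuous and $y(0)=0$.

- (i) If $y'+cy+q\le S$, then $\sup y+\|q\|_*\le C\|S\|_*$.
- (ii) If $y'+q\le S$, then $\sup y+\|q\|_*\le C(\|S\|_*+\|y\|_*)$.

*Proof.* In case (i), $y(t)\le\int_0^te^{-c(t-s)}S\,ds\le C\|S\|_*$. Integration over a unit interval then bounds $\|q\|_*$. For (ii), add $y$ to both sides and apply (i). ∎

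The next lemma is a version of Doeblin's classical argument.

**Lemma A.2.** For $t\in[t_1,T]$, let $\kappa(t,\cdot)$ be a probability density on $[t-L,t]$. Assume that $\kappa\le C$, and that $\kappa(t,s)\ge c$ for $h\le t-s\le4h$, where $h>0$. Let $w$ be continuous, with $|w(t)-\int\kappa(t,s)w(s)\,ds|\le\eta$ on $[t_1,T]$. Then

$$
\operatorname*{osc}_{[t-L,t]}w\le C'e^{-c'(t-t_1)}\operatorname*{osc}_{[t_1-L,t_1]}w+C'\eta .
$$

*Proof.* Fix $s_0\ge t_1$. Let $\widetilde w=w$ on $[s_0-L,s_0]$, and let $\widetilde w(t)=\int\kappa(t,s)\widetilde w(s)\,ds$ afterwards. By Gronwall's lemma, $\widetilde w$ stays in its initial range, and $|w-\widetilde w|\le\eta e^{C(t-s_0)}$.

If that range is not a single point, normalise it to $[0,1]$. Replacing $\widetilde w$ by $1-\widetilde w$ if necessary, assume that its mean on $[s_0-h,s_0]$ is at least $1/2$.

If $a\ge s_0-h$ and $\widetilde w$ has mean at least $\mu$ on $[a,a+h]$, then $\widetilde w\ge ch\mu$ on $[a+2h,a+4h]$. By induction,

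$$
\widetilde w\ge(ch)^n/2\qquad\text{on }[s_0+(2n-1)h,\ s_0+3nh].
$$

Choose $n$ with $(n+1)h\ge L$. Over the time $3nh$, the oscillation of $w$ on a window of length $L$ is then multiplied by at most $1-(ch)^n/2$, up to an error $C'\eta$. At intermediate times it grows by at most $C'\eta$. Iteration concludes the proof. ∎

## References

[1] F. Alabau, K. Hamdache, Y. J. Peng, Asymptotic analysis of the transient Vlasov–Poisson system for a plane diode, *Asymptot. Anal.* 16 (1998), 25–48.

[2] N. Ben Abdallah, Convergence of the Child–Langmuir asymptotics of the Boltzmann equation of semiconductors, *SIAM J. Math. Anal.* 27 (1996), 92–109.

[3] C. K. Birdsall, W. B. Bridges, *Electron Dynamics of Diode Regions*, Academic Press, 1966.

[4] G. A. Bonaschi, J. A. Carrillo, M. Di Francesco, M. A. Peletier, Equivalence of gradient flows and entropy solutions for singular nonlocal interaction equations in 1D, *ESAIM Control Optim. Calc. Var.* 21 (2015), 414–441.

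[5] M. Bostan, Existence and uniqueness of the mild solution for the 1D Vlasov–Poisson initial-boundary value problem, *SIAM J. Math. Anal.* 37 (2005), 156–188.

[6] Y. Brenier, Convergence of the Vlasov–Poisson system to the incompressible Euler equations, *Comm. Partial Differential Equations* 25 (2000), 737–754.

[7] R. E. Caflisch, M. S. Rosin, Beyond the Child–Langmuir limit, *Phys. Rev. E* 85 (2012), 056408.

[8] C. D. Child, Discharge from hot CaO, *Phys. Rev. (Series I)* 32 (1911), 492–511.

[9] P. Degond, P.-A. Raviart, An asymptotic analysis of the one-dimensional Vlasov–Poisson system: the Child–Langmuir law, *Asymptot. Anal.* 4 (1991), 187–214.

[10] M. Di Francesco, S. Fagioli, E. Radici, Measure solutions, smoothing effect, and deterministic particle approximation for a conservation law with nonlocal flux, arXiv preprint, 2024.

[11] R. Glassey, S. Pankavich, J. Schaeffer, Decay in time for a one-dimensional two-component plasma, *Math. Methods Appl. Sci.* 31 (2008), 2115–2132.

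[12] C. Greengard, P.-A. Raviart, A boundary-value problem for the stationary Vlasov–Poisson equations: the plane diode, *Comm. Pure Appl. Math.* 43 (1990), 473–507.

[13] I. Langmuir, The effect of space charge and residual gases on thermionic currents in high vacuum, *Phys. Rev.* 2 (1913), 450–486.

[14] A. Rokhlenko, J. L. Lebowitz, Time evolution of electron flow in a model diode: non-perturbative analysis, arXiv:1312.1125, 2013.
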